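\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\area}{area}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Packing a Triangle With Parallel Triangles of Maximum Total Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the triangular version of Erd\H{o}s's square packing problem: pack $N$ equilateral triangles into a unit equilateral triangle so that the sum of their side lengths is as large as possible.
An area argument gives the upper bound $\sqrt N$, which is tight for $N=k^2$.
The basic question is whether one more triangle allows the sum to exceed $k$.

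We solve the problem for every $N$ in the parallel setting, where the sides of the pieces are parallel to those of the container and each piece may point up or down.
The optimum for $k^2+1$ pieces is exactly $k$.
More generally, for $N=k^2+2c+1$ with $-k<c<k$, it is $k+c/k$, and every non-square $N$ has this form.
The corresponding statement for axis-parallel squares is due to Baek, Koizumi and Ueoro [arXiv, 2024].

It follows that $n^2-1$ parallel unit triangles do not fit in a triangle of side less than $n$.
This is the packing counterpart of the covering theorem of Baek and Lee [Amer.\ Math.\ Monthly, 2025].
We also determine the maximum total side length in a dissection of an equilateral triangle into $N$ equilateral triangles, for every $N\geq 6$ that is not one less than a square.
The packing problem for freely rotated equilateral triangles remains open.
\end{abstract}

\section{Introduction}

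Suppose that we have a triangular sheet $T$ and must cut from it $N$ pieces of the same shape as $T$.
We may choose their sizes, and we want their total perimeter to be as large as possible.
Let the \emph{size} of a piece be its ratio of similarity to $T$.
The sizes $s_1,\ldots,s_N$ satisfy $\sum s_i^2\leq 1$, so $\sum s_i\leq\sqrt N$ by the Cauchy--Schwarz inequality.
If $N=k^2$, this bound is attained by the \emph{$k$-grid}, the usual dissection of $T$ into $k^2$ congruent triangles.
For other values of $N$, we have to waste material or use unequal pieces, and the problem is to find out what this costs.

For squares, the question goes back to Erd\H{o}s, who conjectured that $k^2+1$ squares packed in a unit square have total side length at most $k$.
Erd\H{o}s and Soifer~\cite{ES} and Campbell and Staton~\cite{CS} packed $k^2+2c+1$ squares with total side length $k+c/k$, for $-k<c<k$, and conjectured that this is optimal.
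Praton~\cite{Praton} showed that the two conjectures are equivalent.
Baek, Koizumi and Ueoro~\cite{BKU} proved them for axis-parallel squares.

Zhang and Fan~\cite{ZF} took up the problem for equilateral triangles in 2005.
Singh~\cite{Singh} recently returned to the question of whether the optimum for $k^2+1$ triangles is $k$.
To our knowledge, no general upper bound better than $\sqrt N$ was known, even for parallel pieces.
We distinguish between three settings, in all of which the pieces are contained in $T$ and have pairwise disjoint interiors.

\begin{itemize}
\item Parallel packing: Each piece has the form $\lambda T+v$ with $\lambda\neq 0$. The ratio $\lambda$ may be negative, and the size of the piece is $|\lambda|$.
\item Dissection: $T$ and the pieces are equilateral, and the pieces cover $T$.
\item Free packing: Each piece is similar to $T$ and may be rotated or reflected.
\end{itemize}

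Every positive integer $N$ that is not a square can be written as
\begin{equation}\label{eq:N}
N=k^2+2c+1,\qquad k,c\in\Z,\quad -k<c<k.
\end{equation}
Indeed, $N$ lies between two consecutive squares, and we let $k^2$ be the one whose parity differs from that of $N$.
\Cref{table:results} summarizes our results, and the main one is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a triangle and let $N=k^2+2c+1$ with $-k<c<k$.
The maximum total size of a parallel packing of $N$ pieces in $T$ is $k+c/k$.
In particular, the maximum for $k^2+1$ pieces is $k$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Setting & Number of pieces & Maximum total size\\
\hline\hline
Parallel packing & every non-square $N$ & $k+c/k$\\
\hline
Dissection & non-square $N\geq 6$ with $c\neq-1$ & $k+c/k$\\
\hline
Free packing, $T$ not equilateral & $k^2+1$ & $k+\Theta(1/k)$\\
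\hline
Free packing, $T$ equilateral & $k^2+1$ & open; see \cref{cor:rotated}\\
\hline
\end{tabular}
\caption{The results, with $k$ and $c$ as in~\eqref{eq:N}. The constants in the third row depend on $T$.}
\label{table:results}
\end{table}

Baek and Lee~\cite{BL} asked for the smallest equilateral triangle into which $n^2-j$ unit equilateral triangles can be packed.
The case $c=-1$ of \cref{thm:main} answers this for $j=1$ and parallel pieces.

\begin{corollary}\label{cor:congruent}
Let $n\geq 2$.
If an equilateral triangle has a parallel packing with $n^2-1$ pieces of side length $1$, then its side length is at least $n$.
\end{corollary}

In a dissection, the pieces are automatically parallel, so no assumption on their orientation is needed.

\begin{theorem}\label{thm:dissection}
Let $N$ be as in~\eqref{eq:N}.
Every dissection of an equilateral triangle into $N$ equilateral triangles has total size at most $k+c/k$.
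The bound is attained if $N\geq 6$ and $c\neq -1$.
\end{theorem}

We do not settle the question for free packings of an equilateral triangle.
There we only prove a weighted version of \cref{thm:main}, in which each piece is discounted according to its angle of rotation.
For every other triangle, a simple example shows that the answer changes when the pieces are free.

\begin{theorem}\label{thm:free}
If $T$ is not equilateral, there is a constant $\gamma>0$ such that for every $k\geq 1$, some free packing of $k^2+1$ pieces in $T$ has total size $k+\gamma/k$.
\end{theorem}

\subsection{Other related work}

The corresponding covering problem is better known.
Conway and Soifer~\cite{ConwaySoifer} covered an equilateral triangle of side slightly more than $n$ with $n^2+2$ unit triangles, and asked whether $n^2+1$ can be enough.
Karabash and Soifer~\cite{KS} showed that $n^2+1$ pieces suffice in the analogous problem for any non-equilateral triangle; \cref{thm:free} is a packing version of this fact.
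Baek and Lee~\cite{BL} proved that $n^2+1$ parallel pieces never suffice, and Boyer~\cite{Boyer} studied parallel coverings with more pieces.
For freely rotated pieces, Baek and Kim~\cite{BK} showed that seven unit triangles cannot cover a regular hexagon of side more than $1$.
Dumitrescu and Jiang~\cite{DJ} proved a conjecture of Zhang and Fan on the minimum total size of a parallel covering by smaller triangles.

\subsection{Technical overview}

We scale $T$ so that the cells of its $k$-grid have size $1$.
The area bound then follows by summing the inequality $s^2\geq 2s-1$ over the pieces, which gives $\sum s_i\leq (k^2+N)/2$.
When $N$ is as in~\eqref{eq:N}, the right-hand side is not an integer.
Our task is to show that it can be rounded down, although the $s_i$ are arbitrary real numbers.

We use the folding method of Baek and Lee~\cite{BL}: we intersect the packing with equally spaced horizontal lines and record the total length of the intersection as a function of the offset of the lines.
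They observed that a piece of size $1$ gives a sawtooth function of slope $\pm1$, and they exploited the rigidity of sums of such functions modulo $1$.
This does not apply directly to our problem, since a piece of another size does not give a sawtooth.

The additional step is to keep only one of the lines for each piece, namely the one closest to its base on the side of its apex.
If that line passes beyond the apex, we count its chord with negative length.
This underestimates the true length, and it gives a sawtooth of slope $\pm 1$ whatever the size of the piece.
After integration, the loss is exactly the loss in $s^2\geq 2s-1$.
Finally, a sum of an odd number of slopes $\pm1$ is not zero, and this yields the rounding.

The upper bound is proved in \cref{sec:upper} and the matching packings are described in \cref{sec:lower}.
Free packings are treated in \cref{sec:free}.

\section{Preliminaries}

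We write $\{x\}=x-\lfloor x\rfloor$.
A triangle is \emph{horizontal} if it has a side parallel to the $x$-axis.
This side is its \emph{base} and the opposite corner is its \emph{apex}.
A horizontal triangle is \emph{balanced of size $s$} if its base length and its height are both $s$.
A \emph{cell} is a balanced triangle of size $1$.
Balanced triangles need not be similar to each other.

A horizontal triangle with base length $b$ and height $h$ contains a balanced triangle of size $\min\{b,h\}$.
If $b>h$, we shorten the base, and if $h>b$, we move the apex along one of the other sides towards the base.

For a triangle $K$, let $w_K(y)$ be the length of the intersection of $K$ with the horizontal line at height $y$.
Following~\cite{BL}, we define the \emph{fold} of $K$ as
\[
F_K(t)=\sum_{j\in\Z} w_K(t+j),\qquad t\in[0,1).
\]
All identities and inequalities between functions of $t$ are allowed to fail at finitely many points.

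\begin{lemma}\label{lem:fold}
Let $K_1,\ldots,K_N$ be triangles with pairwise disjoint interiors that are contained in the union of the triangles $C_1,\ldots,C_m$.
Then $\sum_{i=1}^N F_{K_i}\leq\sum_{j=1}^m F_{C_j}$.
\end{lemma}

\begin{proof}
Consider a horizontal line, at height $y$, that contains no corner of any $K_i$.
It meets the triangles $K_i$ in segments with pairwise disjoint relative interiors, and these segments are covered by the triangles $C_j$.
Hence $\sum_i w_{K_i}(y)\leq\sum_j w_{C_j}(y)$.
For all but finitely many $t\in[0,1)$, this applies to every $y\in t+\Z$, and we sum over those values.
\end{proof}

\section{Bounding the total size}\label{sec:upper}

In this section, we prove the following inequality, which holds for more general pieces and containers than those in \cref{thm:main}.

\begin{theorem}\label{thm:general}
Let $K_1,\ldots,K_N$ be horizontal triangles with pairwise disjoint interiors that are contained in a union of $m$ cells.
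If $K_i$ has base length $b_i$ and height $h_i$, then
\[
\sum_{i=1}^N\min\{b_i,h_i\}\leq\left\lfloor\frac{m+N}{2}\right\rfloor .
\]
\end{theorem}

Consider a balanced triangle $K$ of size $s$ whose base is at height $y_K$.
Let $\sigma_K=1$ if the apex is above the base and $\sigma_K=-1$ if it is below.
We define the \emph{sawtooth} of $K$ as
\[
S_K(t)=s-\{\sigma_K(t-y_K)\},\qquad t\in[0,1).
\]
Note that $S_K$ takes negative values if $s<1$.

\begin{lemma}\label{lem:sawtooth}
The sawtooth of a balanced triangle $K$ of size $s$ has the following properties.
\begin{enumerate}
\item\label{item:below} $S_K\leq F_K$, with equality if $s=1$.
\item\label{item:integral} $\int_0^1 S_K(t)\,dt=s-1/2$.
\item\label{item:slope} There is a real number $\beta_K$ such that $S_K(t)\equiv\beta_K-\sigma_K t\pmod 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a height $y\neq y_K$, let $d(y)=\sigma_K(y-y_K)$ be the signed distance from the base in the direction of the apex.
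Since $K$ is balanced, we have $w_K(y)=\max\{0,s-d(y)\}$ if $d(y)>0$, and $w_K(y)=0$ if $d(y)<0$.

Fix $t\not\equiv y_K\pmod 1$ and let $r=\{\sigma_K(t-y_K)\}\in(0,1)$.
As $y$ runs through $t+\Z$, the value $d(y)$ runs through $r+\Z$.
Therefore
\[
F_K(t)=\sum_{j\geq 0}\max\{0,s-r-j\}\geq s-r=S_K(t).
\]
If $s=1$, the term with $j=0$ is $1-r$ and all other terms are zero.
This proves property~\ref{item:below}.

Property~\ref{item:integral} holds because the fractional part has mean $1/2$ on every interval of length $1$.
Property~\ref{item:slope} holds with $\beta_K=s+\sigma_Ky_K$, because $\{x\}\equiv x\pmod 1$.
\end{proof}

The next observation also appears in the argument of Baek and Lee~\cite{BL}.

\begin{lemma}\label{lem:half}
Let $g\colon[0,1)\to\R$ be piecewise linear and non-negative.
Suppose that $g(t)\equiv at+\beta\pmod 1$ for a non-zero integer $a$ and a real number $\beta$.
Then $\int_0^1 g(t)\,dt\geq 1/2$.
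\end{lemma}

\begin{proof}
The smallest non-negative number congruent to $at+\beta$ is $\{at+\beta\}$, so $g(t)\geq\{at+\beta\}$.
As $t$ goes from $0$ to $1$, the argument $at+\beta$ passes through exactly $|a|$ periods of the fractional part.
Hence $\int_0^1\{at+\beta\}\,dt=1/2$.
\end{proof}

We now combine the three lemmas.

\begin{proof}[Proof of \cref{thm:general}]
By replacing each $K_i$ with a triangle contained in it, we may assume that $K_i$ is balanced of size $s_i=\min\{b_i,h_i\}$.
Let $C_1,\ldots,C_m$ be the cells and define
\[
g=\sum_{j=1}^m S_{C_j}-\sum_{i=1}^N S_{K_i}.
\]
Property~\ref{item:below} of \cref{lem:sawtooth} gives $g\geq\sum_j F_{C_j}-\sum_i F_{K_i}$, so $g\geq 0$ by \cref{lem:fold}.
Property~\ref{item:integral} gives
\begin{equation}\label{eq:integral}
\int_0^1 g(t)\,dt=\frac m2-\sum_{i=1}^N\left(s_i-\frac12\right)=\frac{m+N}{2}-\sum_{i=1}^N s_i .
\end{equation}
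If $m+N$ is even, the theorem follows since the integral is non-negative.

Suppose that $m+N$ is odd.
By property~\ref{item:slope}, we have $g(t)\equiv at+\beta\pmod 1$ for some real number $\beta$, where
\[
a=\sum_{i=1}^N\sigma_{K_i}-\sum_{j=1}^m\sigma_{C_j}.
\]
This is a sum of $m+N$ terms $\pm1$, so $a$ is odd and hence not zero.
By \cref{lem:half}, the integral in~\eqref{eq:integral} is at least $1/2$.
We get $\sum_i s_i\leq(m+N-1)/2$, as required.
\end{proof}

\begin{remark}
Suppose that the pieces are balanced and that the cells have disjoint interiors.
Let $U=m-\sum s_i^2$ be the uncovered area, measured in cells.
Then
\[
U+\sum_{i=1}^N(1-s_i)^2=m+N-2\sum_{i=1}^N s_i .
\]
\Cref{thm:general} says that this quantity is at least $1$ when $N$ and $m$ have different parity.
Thus a packing of the wrong parity loses at least one full cell, counting both uncovered area and deviation from the size of a cell.
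\end{remark}

\section{Constructing optimal packings}\label{sec:lower}

We adapt the constructions used for squares~\cite{ES,CS}, in which a part of the grid is replaced by a slightly finer or coarser grid.
Replacements of this kind have been used for triangles as well; see for instance~\cite{Singh}.

\begin{lemma}\label{lem:construction}
Let $N=k^2+2c+1$ with $-k<c<k$.
There is a parallel packing of $N$ pieces in $T$ with total size $k+c/k$.
If $N\geq 6$ and $c\neq -1$, the pieces can be chosen to cover $T$.
\end{lemma}

\begin{proof}
We multiply all sizes by $k$, so that the pieces of the $k$-grid have size $1$.
We must modify the grid so that the number of pieces changes by $2c+1$ and the total size changes by $c$.

Suppose first that $c\notin\{-1,0\}$.
The triangle of size $|c|$ at a corner of $T$ consists of $c^2$ pieces of the grid.
We replace them with the $|c+1|$-grid of that triangle, which has $(c+1)^2$ pieces of size $|c|/|c+1|$.
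The number of pieces changes by $(c+1)^2-c^2=2c+1$.
Since $c$ and $c+1$ have the same sign, the total size changes by $c(c+1)-c^2=c$.
The pieces still cover $T$.

If $c=-1$, we remove one piece from the grid.

If $c=0$, we can replace one piece with two pieces of size $1/2$ placed at two of its corners.
If in addition $N\geq 6$, then $k\geq 3$, and we can instead proceed as follows.
We take the triangle of size $3$ at a corner of $T$ and split it into four triangles of size $3/2$.
Two of these are kept, and each of the other two is split into four triangles of size $3/4$.
In this way, $9$ pieces of total size $9$ are replaced with $10$ pieces of total size $2\cdot\frac32+8\cdot\frac34=9$, and the pieces cover $T$.
\end{proof}

We are now ready to prove the results on parallel packings and dissections.

\begin{proof}[Proof of \cref{thm:main}]
The lower bound is \cref{lem:construction}.
For the upper bound, consider a parallel packing with sizes $s_1,\ldots,s_N$.
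An invertible affine map takes parallel packings to parallel packings and preserves the sizes of the pieces relative to the container.
We may therefore assume that $T$ is horizontal with base length and height $k$.
Its $k$-grid then consists of $k^2$ cells, and the $i$th piece is horizontal with base length and height $ks_i$.
\Cref{thm:general} gives
\[
k\sum_{i=1}^N s_i\leq\left\lfloor\frac{2k^2+2c+1}{2}\right\rfloor=k^2+c. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{cor:congruent}]
If the container has side length $L$, the total size of the pieces is $(n^2-1)/L$.
By \cref{thm:main} with $k=n$ and $c=-1$, this is at most $(n^2-1)/n$, so $L\geq n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:dissection}]
If the boundaries of two equilateral triangles share a segment, their sides have the same three directions.
In a dissection, we can reach any piece from the boundary of $T$ along a path that avoids the corners of all pieces.
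The first piece on the path shares a boundary segment with $T$, and each later piece shares one with its predecessor.
Hence the sides of every piece are parallel to those of $T$, and the dissection is a parallel packing.
The upper bound now follows from \cref{thm:main}, and the tightness follows from \cref{lem:construction}.
\end{proof}

\section{Free packings}\label{sec:free}

An equilateral triangle in arbitrary orientation contains a large horizontal triangle, so \cref{thm:general} also says something about free packings.
Let $T$ be equilateral and horizontal.
The \emph{tilt} of a piece is the smallest angle between one of its sides and the $x$-axis.
It lies in $[0,\pi/6]$, and it is zero exactly for parallel pieces.

\begin{corollary}\label{cor:rotated}
Let $N$ be as in~\eqref{eq:N}.
If a free packing in an equilateral triangle has pieces of sizes $s_1,\ldots,s_N$ and tilts $\theta_1,\ldots,\theta_N$, then
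\[
\sum_{i=1}^N s_i\left(\cos\theta_i-\frac{\sin\theta_i}{\sqrt3}\right)\leq k+\frac ck .
\]
\end{corollary}

\begin{proof}
Scale $T$ to side length $k$, and consider a piece of side length $\ell$ and tilt $\theta$.
Let $p$ be the corner opposite to a side that makes the angle $\theta$ with the $x$-axis.
The two sides at $p$ make the angles $\pi/3-\theta$ and $\pi/3+\theta$ with the $x$-axis.
The horizontal line through the other endpoint of the first of these sides cuts off a horizontal triangle with apex $p$.
Its height is $\ell\sin(\pi/3-\theta)$, and by the law of sines, its base length is
\[
b=\ell\,\frac{\sin(\pi/3)}{\sin(\pi/3+\theta)}.
\]

We now divide all $y$-coordinates by $\sin(\pi/3)$.
This turns $T$ into a union of $k^2$ cells, leaves $b$ unchanged, and changes the height to
\[
h=\ell\,\frac{\sin(\pi/3-\theta)}{\sin(\pi/3)}=\ell\left(\cos\theta-\frac{\sin\theta}{\sqrt3}\right).
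\]
Since $\sin(\pi/3-\theta)\sin(\pi/3+\theta)=\sin^2(\pi/3)-\sin^2\theta$, we have $h\leq b$.
For the $i$th piece, $\ell=ks_i$, and the claim follows from \cref{thm:general} with $m=k^2$.
\end{proof}

When $T$ is not equilateral, already two pieces can have total size more than $1$.

\begin{proof}[Proof of \cref{thm:free}]
Name the corners of $T$ as $A,B,C$ so that $\rho=|AC|/|AB|<1$.
Let $D$ be the point on $AB$ with $|AD|=\rho^2|AB|$.
The triangles $ACD$ and $ABC$ share the angle at $A$, and $|AC|/|AB|=|AD|/|AC|=\rho$.
Hence $ACD$ is a piece of size $\rho$.

Scaling $T$ about $B$ by the factor $1-\rho^2$ gives a second piece.
Its corners are $B$, $D$ and a point on $BC$, so it lies in the triangle $DBC$, whose interior is disjoint from $ACD$.
The two pieces have total size $1+\gamma$, where $\gamma=\rho(1-\rho)>0$.

We replace one piece of the $k$-grid with a scaled copy of this pair.
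The result is a free packing of $k^2+1$ pieces with total size $k+\gamma/k$.
\end{proof}

The order of the excess is best possible, since $\sqrt{k^2+1}<k+1/(2k)$.

\section{Open questions}

The main remaining question is whether \cref{thm:main} holds for free packings of an equilateral triangle, that is, whether the weights in \cref{cor:rotated} can be dropped.
By \cref{thm:free}, a proof has to use that the triangle is equilateral, whereas our proof of \cref{thm:main} is affinely invariant.
It would already be interesting to find a constant $\alpha<1/2$ such that $k^2+1$ free pieces always have total size at most $k+\alpha/k$.

For dissections, the case $N=k^2-1$ is left.
Our optimal packing leaves one cell of the grid empty, and we do not know whether a dissection can reach the same total size $k-1/k$ when $k$ is large.

Finally, does \cref{cor:congruent} remain true with $n^2-2$ pieces?
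Here the numbers of pieces and cells have the same parity, so \cref{thm:general} gives no more than the area bound.

\begin{thebibliography}{99}

\bibitem{BK}
J.~Baek and J.~Kim.
On the hexagon conjecture of Karabash and Soifer.
arXiv:2612.01010, 2026.

\bibitem{BKU}
J.~Baek, J.~Koizumi and T.~Ueoro.
A note on the Erd\H{o}s conjecture about square packing.
arXiv:2411.07274, 2024.

\bibitem{BL}
J.~Baek and S.~Lee.
An equilateral triangle of side $>n$ cannot be covered by $n^2+1$ unit equilateral triangles homothetic to it.
\emph{American Mathematical Monthly} 132(2):113--121, 2025.

\bibitem{Boyer}
J.~M.~Boyer.
Optimally covering large triangles with homothetic unit triangles.
arXiv:2605.04111, 2026.

\bibitem{CS}
C.~Campbell and W.~Staton.
A square-packing problem of Erd\H{o}s.
\emph{American Mathematical Monthly} 112:165--167, 2005.

\bibitem{ConwaySoifer}
J.~H.~Conway and A.~Soifer.
Covering a triangle with triangles.
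\emph{American Mathematical Monthly} 112:78, 2005.

\bibitem{DJ}
A.~Dumitrescu and M.~Jiang.
On a covering problem for equilateral triangles.
\emph{Electronic Journal of Combinatorics} 15:R37, 2008.

\bibitem{ES}
P.~Erd\H{o}s and A.~Soifer.
Squares in a square.
\emph{Geombinatorics} 4:110--114, 1995.

\bibitem{KS}
D.~Karabash and A.~Soifer.
On covering of trigons.
\emph{Geombinatorics} 15, 2005.

\bibitem{Praton}
I.~Praton.
Packing squares in a square.
\emph{Mathematics Magazine} 81:358--361, 2008.

\bibitem{Singh}
A.~R.~Singh.
On a square packing conjecture of Erd\H{o}s.
arXiv:2601.22163, 2026.

\bibitem{ZF}
Y.~Zhang and Y.~Fan.
Packing and covering a unit equilateral triangle with equilateral triangles.
\emph{Electronic Journal of Combinatorics} 12:R55, 2005.

\end{thebibliography}

\end{document}
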